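\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\untila}{\mathbin{\mathcal U\forall}}
\newcommand{\untile}{\mathbin{\mathcal U\exists}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\eps}{\varepsilon}

\title{{\bf The Running Time of Model Checking for\\ Computation Tree Logic with Synchronization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The logic CTL+Sync of Chatterjee and Doyen extends CTL with operators that
require different paths to meet a condition at the same position. Its
model-checking problem is in $\Delta_3^{\rm P}$, and the published algorithms
give time $2^{O(n)}$ on Kripke structures with $n$ states. We bound the running
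time from both sides in terms of Landau's function
$g(n)=e^{(1+o(1))\sqrt{n\ln n}}$. We give a deterministic algorithm that runs
in time $O(g(n)^{1.105})$, up to a factor polynomial in the formula. Under the
Satisfiability Hypothesis, time $2^{O(n^{1/2-\eps})}$ is impossible even for a
fixed formula, so the power index of the problem is exactly $1/2$. Moreover,
time $O(g(n)^{1-\eps})$ would improve exponentially on exhaustive search for
CNF formulas with almost quadratically many clauses. Our algorithm matches this
last bound if the periods of the strongly connected components are pairwise
coprime, or if no path visits two nontrivial components. The lower bounds hold
for both classes.
\end{abstract}

\section{Introduction}

When a system branches, one may ask whether all its executions reach a good
state, or whether they all do so at the same moment. The second question is
about synchronization, and it is not a regular property of trees. Chatterjee
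and Doyen~\cite{CD16} introduced the logic CTL+Sync to express it. The two new
operators, $\untila$ and $\untile$, move the path quantifier of the Until
operator behind the quantifiers over positions.

The main theorem of~\cite{CD16} places model checking in $\Delta_3^{\rm P}$ and
shows that it is hard for ${\rm P}^{\rm NP}_{\parallel}$. Decidability was later
extended to one-counter automata~\cite{AAB23}. Such results say little about
how long model checking takes. The two algorithms of~\cite{CD16}, a subset
construction and an oracle algorithm that guesses positions up to $2^n$, both
give deterministic time $2^{O(n)}$. To our knowledge, no better bound has been
stated for the logic.

The closest results on running time concern unary nondeterministic automata.
Chrobak~\cite{Chr86} showed that the periods of their languages are at most
Landau's function $g(n)$. Czerwi\'nski et al.~\cite{CDG23} decide universality
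in time $2^{O((n\log n)^{1/3})}$, which nearly matches a lower bound of Fernau
and Krebs~\cite{FK17}. They also prove a lower bound $2^{n^{1/2-o(1)}}$ for
deciding whether the characteristic sequence of such a language lies in a fixed
$\omega$-regular language. Both lower bounds were stated under the Exponential
Time Hypothesis, whose refutation has recently been announced~\cite{OAI26a}.
We do not use that hypothesis. As proposed in~\cite{MIT26}, we use the older
Satisfiability Hypothesis of Stearns and Hunt~\cite{SH90}, and we state our
reduction with its exact size.

\paragraph*{Contributions}
We show that CTL+Sync can be model checked in time $O(g(n)^{1.105})$, up to a
factor polynomial in the formula (Theorem~\ref{thm:main}). Conversely, a CNF
formula with $v$ variables and almost $v^2$ clauses can be encoded by the fixed
formula $p\untile q$ and a structure with $g(n)=2^{(1+o(1))v}$. Under the
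Satisfiability Hypothesis, the optimal running time is therefore
$2^{n^{1/2+o(1)}}$. Unless exhaustive search for those CNF formulas can be
improved exponentially, the optimal power of $g(n)$ lies between $1$ and
$1.105$, and it equals $1$ on two natural classes of structures. We do not
determine this power for arbitrary structures. We also show that the problem is
polynomial in the least common multiple of the periods of the structure, and
that a polynomial dependence on this number is necessary unless
${\rm FPT}={\rm W[1]}$ (Theorem~\ref{thm:period}).

The bound $g(n)^{2+o(1)}$ follows quickly from Chrobak's periodicity argument
(Section~\ref{sec:periods}). Most of the work goes into lowering the exponent
(Section~\ref{sec:algo}). The operator $\untile$ asks for a length $k$ such
that every split $k=j+i$ is realized by a suitable path. We describe $j$ and
$i$ by their residues modulo large primes. The main observation is that a prime
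$r$ must occupy at least $2r$ states before the residues of both $j$ and $i$
modulo $r$ can interact with other large primes. The cheaper primes are handled
by Yates's algorithm~\cite{Yat37}. The expensive ones are handled by splitting
them into two groups and multiplying matrices, a standard device for constraint
problems~\cite{Wil05}. We take from~\cite{CDG23} the idea of collecting the
small primes and the long periods in one modulus. Our reduction combines the
prime encoding of Stockmeyer and Meyer~\cite{SM73} with the use of one position
per clause, which appears in~\cite{CD16}.

\section{CTL + Synchronization}

Let $K=\langle T,\Pi,\pi,R\rangle$ be a Kripke structure, with a set $T$ of $n$
states, a labeling $\pi:T\to2^{\Pi}$, and a transition relation $R$ in which
every state has a successor. A \emph{path} is an infinite sequence of states
that follows $R$, and a \emph{walk} is a finite one. The length of a walk is
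its number of transitions.

A \emph{component} is a strongly connected component that contains a
transition. Its \emph{period} $d_C\le|C|$ is the greatest common divisor of the
lengths of its cycles. We write $L$ for the least common multiple of all
periods. We call $K$ \emph{separated} if no component can reach another one, and
\emph{coprime} if distinct components have coprime periods.

Landau's function $g(n)$ is the largest least common multiple of positive
integers whose sum is at most $n$. Thus $L\le g(n)$, and by~\cite{Lan03},
\begin{equation}\label{eq:landau}
\ln g(n)=(1+o(1))\sqrt{n\ln n}.
\end{equation}

\subsection{Syntax and semantics}

CTL+Sync has the propositions, Boolean connectives and temporal operators of
CTL, together with the following two operators.
\begin{itemize}
\item $t\models\varphi_1\untila\varphi_2$ if there is $k\ge0$ such that every
path from $t$ satisfies $\varphi_2$ at position $k$ and $\varphi_1$ at all
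earlier positions.
\item $t\models\varphi_1\untile\varphi_2$ if $t\models\varphi_2$, or if there is
$k\ge1$ such that for every $0\le j<k$, some path from $t$ satisfies
$\varphi_1$ at position $j$ and $\varphi_2$ at position $k$.
\end{itemize}
We have made explicit that the case $k=0$ requires $\varphi_2$, as it does in
the proofs of~\cite{CD16}. We also allow the operators $GF\forall$ and
$GF\exists$ of~\cite[Section~3]{CD16}. They say that there are infinitely many
positions at which their argument holds on all paths, respectively on some
path.

\subsection{Model-checking}

The model-checking problem asks whether $t\models\varphi$, given $K$, $t$ and
$\varphi$. We assume that $\Pi$ contains only propositions of $\varphi$, and
that $R$ is given as a list. Algorithms run on a random access machine.

Let $\omega(a,b,c)$ be the exponent of multiplying an $N^a\times N^b$ matrix by
an $N^b\times N^c$ matrix over $\mathbb Q$. As usual, it also bounds the cost of
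the Boolean product. Put $\beta=\omega(1,2,1)$, so that $3\le\beta\le4$. The
bound $\beta\le25/8$ was recently proved in~\cite{Uzn26}
(see also~\cite[Theorem~1.2]{ABZ26}), building on~\cite{OAI26b}.

The \emph{power index} of a problem is the infimum of all $\alpha$ such that it
can be solved in time $O(2^{\ell^{\alpha}})$ on inputs of length $\ell$. The
\emph{Satisfiability Hypothesis} states that CNF satisfiability has power
index~$1$~\cite{SH90}.

\begin{theorem}\label{thm:main}
Let $c=\beta/(2\sqrt2)$, so that $c<1.105$, and let $0<\eps<1/2$.
\begin{enumerate}
\item The model-checking problem for CTL+Sync can be solved deterministically
in time $|\varphi|^{O(1)}\cdot O(g(n)^{c+\eps})$. On separated structures and
on coprime structures, $c$ can be replaced by $1$.
\item Under the Satisfiability Hypothesis, the formula $p\untile q$ cannot be
checked in time $2^{O(n^{1/2-\eps})}$, and the power index of the
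model-checking problem is exactly $1/2$.
\item If $p\untile q$ can be checked in time $O(g(n)^{\delta})$ for some
$\delta>0$, then satisfiability of CNF formulas with $v$ variables and at most
$v^2/\log^2v$ clauses, of any width, can be decided in time
$2^{(\delta+o(1))v}$.
\end{enumerate}
The lower bounds hold for structures that are both separated and coprime.
\end{theorem}

\begin{proof}
{\bf Upper bounds.}
We compute the states that satisfy each subformula, innermost subformulas
first. The operators of CTL take polynomial time. By Lemma~\ref{lem:walks}, the
set of states reachable from $t$ in exactly $k$ steps is $L$-periodic for
$k\ge11n^2$. Hence $\untila$, $GF\forall$ and $GF\exists$ can be evaluated at
$t$ by computing these sets for all $k<11n^2+L$, in time $L\cdot n^{O(1)}$. The
operator $\untile$ is evaluated within the stated bounds by
Lemma~\ref{lem:until}.

{\bf Lower bounds.}
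We use Lemma~\ref{lem:reduction} below. A CNF formula of length $\ell$ yields a
structure with $O(\ell^2)$ states and transitions, and so an input of length
$s=O(\ell^2\log\ell)$. An algorithm with running time $2^{O(s^{1/2-\eps})}$, and
in particular one with running time $2^{O(n^{1/2-\eps})}$, would decide
satisfiability in time $O(2^{\ell^{1-\eps}})$. So the power index is at least
$1/2$ under the hypothesis. It is at most $1/2$ by part~1
and~\eqref{eq:landau}.

If there are at most $v^2/\log^2v$ clauses, then
$n\sim(v\ln2)^2/(2\ln v)$ and $\ln n\sim2\ln v$. Thus
$\sqrt{n\ln n}\sim v\ln2$ and $g(n)=2^{(1+o(1))v}$, which proves part~3.
\end{proof}

We know of no algorithm that runs in time $2^{\delta v}$ with $\delta<1$ on the
formulas of part~3. The recent subexponential algorithms~\cite{OAI26a} concern
formulas of bounded width or of nearly linear length.

\begin{lemma}\label{lem:reduction}
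Given a CNF formula $\psi$ with $v$ variables, $m\ge1$ nonempty clauses and
$\ell$ occurrences of literals, one can construct in polynomial time a
separated and coprime structure with a state $t$ such that $\psi$ is
satisfiable if and only if $t\models p\untile q$. The structure has
$O(n+v\ell)$ transitions, and as $v\to\infty$,
\[
n=(1+o(1))\frac{(v\ln2)^2}{2\ln v}+3m,\qquad L=2^{(1+o(1))v}.
\]
\end{lemma}

\begin{proof}
{\bf Encoding assignments.}
Throughout the paper $r$ ranges over primes. Let $x$ be least such that
$\sum_{r\le x}\lfloor\log_2r\rfloor\ge v$. The prime number theorem gives
\[
x\sim v\ln2,\qquad \sum_{r\le x}r\sim\frac{x^2}{2\ln x},\qquad
\prod_{r\le x}r=2^{(1+o(1))v}.
\]
Partition the variables into blocks, one for each $r\le x$, where the block of
$r$ has at most $\lfloor\log_2r\rfloor$ variables. A residue
$\rho\in\{0,\dots,r-1\}$ assigns its low-order bits to the block of $r$. An
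integer $k$ thus defines an assignment $\alpha_k$ through its residues. By the
Chinese remainder theorem, every assignment equals $\alpha_k$ for arbitrarily
large $k$.

{\bf The structure.}
For each $r\le x$ take a cycle with states $(r,e)$, $e\in\Z_r$, and transitions
$(r,e)\to(r,e+1)$. Add $3m+3$ states with the transitions
\begin{gather*}
t\to u_1\to\dots\to u_{m+1}\to\top\to\top,\\
t\to s_1\to\dots\to s_m,\qquad s_b\to c_b\quad(1\le b\le m).
\end{gather*}
Add $c_b\to(r,b+2-\rho)$ whenever the assignment that $\rho$ gives to the block
of $r$ makes some literal of clause $b$ true. The proposition $p$ holds exactly
in $t,u_1,c_1,\dots,c_m$ and $\top$. The proposition $q$ holds exactly in
$\top$ and the states $(r,0)$.

The components are the cycles and $\{\top\}$, so the structure is separated and
coprime. Each occurrence of a literal contributes at most $x$ transitions. The
size bounds follow.

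{\bf Correctness.}
On paths from $t$, exactly one $p$-state can occur at position $j$. It is $t$
for $j=0$, $u_1$ for $j=1$, $c_{j-1}$ for $2\le j\le m+1$, and $\top$ for
$j\ge m+2$. A path that moves from $c_b$ to $(r,b+2-\rho)$ is in $(r,k-\rho)$ at
position $k\ge b+2$. So for such $k$, some path through $c_b$ satisfies $q$ at
position $k$ if and only if $\alpha_k$ satisfies clause $b$.

If $\psi$ is satisfiable, choose $k\ge m+2$ such that $\alpha_k$ satisfies it.
The positions $2\le j\le m+1$ are served by paths through the states $c_b$, and
all other $j<k$ by the path to $\top$. Hence $t\models p\untile q$.

Conversely, suppose that $t\models p\untile q$ with final position $k$. No
$q$-state occurs at position $0$ or $1$, so $k\ge2$. The path for $j=1$ passes
through $u_1$, which forces $k\ge m+2$. The path for $j=b+1$ then shows that
$\alpha_k$ satisfies clause $b$, for every $b$.
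\end{proof}

\begin{remark}
The operator $\untile$ is responsible for the exponent $1/2$. Consider
$\varphi_1\untila\varphi_2$ at $t$. If a state violating $\varphi_1$ is
reachable, only $k<n$ need be tried. Otherwise the formula holds if and only if
the unary automaton with initial state $t$, whose accepting states are those
violating $\varphi_2$, is not universal. By~\cite{CDG23} this can be decided in
time $2^{O((n\log n)^{1/3})}$.
\end{remark}

\section{Periods and Synchronization Points}\label{sec:periods}

The two lemmas of this section hold for every directed graph with at most $n$
states. The first is a form of the periodicity result of~\cite{Chr86}. Put
$\tau=11n^2$. For a component $C$, let $W_C(s,s')\subseteq\Z_{d_C}$ consist of
the residues of the lengths of the walks from $s$ to $s'$ that visit $C$.

\begin{lemma}\label{lem:walks}
The sets $W_C(s,s')$ can be computed in polynomial time, and:
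\begin{enumerate}
\item[(a)] For $\ell\ge\tau$, there is a walk of length $\ell$ from $s$ to $s'$
if and only if $\ell\bmod d_C\in W_C(s,s')$ for some component $C$.
\item[(b)] If a walk from $s$ to $s'$ visits components $C$ and $C'$ with
coprime periods, then $W_C(s,s')=\Z_{d_C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in C$. For each simple cycle of $C$, walk from $e$ to the cycle and
back, once with and once without a turn around the cycle. This shows that the
lengths at most $3n$ of closed walks at $e$ have greatest common divisor $d_C$.
By Schur's bound~\cite{Bra42}, if positive integers not exceeding $N$ have
greatest common divisor $1$, then every integer at least $N^2$ is a nonnegative
integer combination of them. So every multiple of $d_C$ that is at least $9n^2$
is the length of a closed walk at $e$.

Breadth-first search in $T\times\Z_{d_C}\times\{0,1\}$, where the last bit
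records a visit to $C$, computes $W_C(s,s')$. It also gives, for each residue in
this set, a walk through $C$ of length less than $2n^2$. Inserting a closed walk
extends it to any length $\ell\ge\tau$ with that residue. Conversely, every walk
of length at least $n$ visits a component. This proves (a). For (b), insert
closed walks in $C'$. Their lengths include all large multiples of $d_{C'}$, and
hence all residues modulo $d_C$.
\end{proof}

Fix a state $t$, and let $P_1$ and $P_2$ be the sets of states that satisfy
$\varphi_1$ and $\varphi_2$. A pair $(j,i)\in\nat^2$ is a \emph{gap} if no walk
of length $j+i$ from $t$ is in $P_1$ at position $j$ and ends in $P_2$. By
repeated squaring of the transition matrix, this can be tested in time
polynomial in $n$ and the bit lengths of $j$ and $i$. A \emph{witness} is an
integer $k\ge1$ such that no pair $(j,k-j)$ with $0\le j<k$ is a gap. Thus
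$t\models\varphi_1\untile\varphi_2$ if and only if $t\in P_2$ or a witness
exists.

\begin{lemma}\label{lem:witness}
Let $N\ge1$ be a common multiple of the periods. If a witness exists, then there
is one smaller than $2\tau+N$.
\end{lemma}

\begin{proof}
Let $k\ge2\tau+N$, and suppose that $k-N$ is not a witness. Take a gap $(j,i)$
with $j+i=k-N$ and $i\ge1$. One coordinate is at least $\tau$. By
Lemma~\ref{lem:walks}(a), adding $N$ to that coordinate gives another gap. So
$k$ is not a witness either.
\end{proof}

\begin{theorem}\label{thm:period}
The model-checking problem for CTL+Sync can be solved in time
$L^2(n+|\varphi|)^{O(1)}$ and polynomial space. Unless ${\rm FPT}={\rm W[1]}$,
the formula $p\untile q$ cannot be checked in time $L^{1/f(L)}n^{O(1)}$ for any
computable, nondecreasing and unbounded function $f\ge1$.
\end{theorem}

\begin{proof}
{\bf Upper bound.}
Evaluate $\untile$ by testing all pairs $j<k<2\tau+L$, and the other operators
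as in the proof of Theorem~\ref{thm:main}.

{\bf Lower bound.}
We use a standard argument (see~\cite{CHKX06}). The existence of a
$\kappa$-clique in a graph with $N$ vertices is expressed by a CNF formula over
$\kappa$ strings of $\lceil\log_2N\rceil$ bits. For every two strings, it has
one clause excluding each pair of values that is not an edge. There are
$O(\kappa^2N^2)$ clauses, so Lemma~\ref{lem:reduction} gives
$n=(\kappa N)^{O(1)}$ and $L=N^{O(\kappa)}$. If $f(L)\ge\kappa$, then
$L^{1/f(L)}=N^{O(1)}$. Otherwise $L$ is bounded by a computable function of
$\kappa$. The algorithm would therefore make Clique fixed-parameter tractable.
\end{proof}

\section{Evaluating Until Existential}\label{sec:algo}

We keep $t$, $P_1$ and $P_2$ fixed, and delete all states that lie on no walk
from $t$ to $P_2$. If $t$ is deleted, the formula is false. Otherwise the gaps
are unchanged, and each component is either kept or deleted as a whole. The
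properties of being separated and coprime are preserved.

For $x,y\in\nat$, let $\Gamma(x,y)$ mean that $(\tau+x,\tau+y)$ is a gap. The
main task is to compute the sums $x+y$ for which $\Gamma(x,y)$ holds. We first
decompose $\Gamma$ according to the large primes that divide the periods.

\begin{lemma}\label{lem:decomposition}
One can compute in polynomial time pairwise coprime integers $M,S,A,B,E$ with
the following properties.
\begin{enumerate}
\item[(a)] Every period divides $MSABE$, and $\ln M=O(n^{1/3}\log n)$. The
number $\Lambda=SABE$ is squarefree, and
\begin{equation}\label{eq:budget}
\sum_{r\mid\Lambda}r+\sum_{r\mid S}r\le n.
\end{equation}
If the structure is separated or coprime, then $S=1$.
\item[(b)] We have $\Gamma=\Gamma_1\land\bigwedge_{r\mid SBE}\Gamma_r$, for
predicates computable in polynomial time whose values at $(x,y)$ depend only on
the following residues:
\begin{center}
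\begin{tabular}{lll}
$\Gamma_1$ & $x\bmod MSA$ & $y\bmod M$\\
$\Gamma_r$ for $r\mid SB$ & $x\bmod MSA$ & $y\bmod Mr$\\
$\Gamma_r$ for $r\mid E$ & $x\bmod Mr$ & $y\bmod Mr$
\end{tabular}
\end{center}
\item[(c)] There is also such a decomposition with the roles of $(x,A)$ and
$(y,B)$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf The modulus $M$.}
Let $M$ be the least common multiple of all periods that are at least
$n^{2/3}$, and of all powers $r^e\le n$ of primes $r<n^{1/3}$. At most $n^{1/3}$
components have such a long period, so $M\le n^{2n^{1/3}}$. A period smaller
than $n^{2/3}$ has at most one prime factor that is at least $n^{1/3}$, counted
with multiplicity. Hence each period $d_C$ either divides $M$, or has the form
$er$ with $e\mid M$ and a prime $r\nmid M$. In the second case we call $r$
\emph{large} and say that $C$ \emph{belongs} to $r$. A component belongs to at
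most one prime, and every component whose period is divisible by a large prime
belongs to that prime.

{\bf Four kinds of primes.}
A component is \emph{isolated} if it neither reaches nor is reached from another
component. Let $E$ be the product of the large primes to which only isolated
components belong.

Call a remaining large prime \emph{private} if exactly one component $C$ belongs
to it and $d_C$ is coprime to the period of every other component. Such a prime
is a factor of $B$ if another component reaches $C$. Otherwise it is a factor of
$A$, and then $C$ reaches another component, because it is not isolated. Let $S$
be the product of the large primes that are still unassigned. Clearly $S=1$ for
separated structures and for coprime structures.

Let $r\mid S$. Either two components belong to $r$, or the period of the only
one has a prime factor in common with another period. That factor is not $r$,
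so this period is at least $2r$. In both cases, the periods of the components
that belong to $r$ sum to at least $2r$. For every other large prime $r$ they
sum to at least $r$. Since $\sum_Cd_C\le n$, we obtain~\eqref{eq:budget}
and~(a).

{\bf The predicates.}
For components $C$ and $D$, define
\begin{align*}
\Post_C(x)&=\{s\mid(\tau+x)\bmod d_C\in W_C(t,s)\},\\
\Pre_D(y)&=\{s\mid(\tau+y)\bmod d_D\in W_D(s,s')\text{ for some }s'\in P_2\}.
\end{align*}
By Lemma~\ref{lem:walks}(a), $\Gamma(x,y)$ holds if and only if
\begin{equation}\label{eq:pairs}
\Post_C(x)\cap P_1\cap\Pre_D(y)=\emptyset\quad\text{for all $C$ and $D$.}
\end{equation}
We use three facts.
\begin{itemize}
\item If $C$ belongs to a factor of $B$, then $\Post_C$ is constant. Indeed,
another component $C'$ reaches $C$, and $t$ reaches $C'$. Every state reachable
from $C$ is thus reached from $t$ through both $C'$ and $C$. By
Lemma~\ref{lem:walks}(b) it lies in $\Post_C(x)$ for all $x$. No other state
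lies in any $\Post_C(x)$.
\item If $D$ belongs to a factor of $A$, then $\Pre_D$ is constant. This is the
same argument for walks through $D$ and a later component to $P_2$.
\item If $C\ne D$ and one of them belongs to a factor of $E$, then the
intersection in~\eqref{eq:pairs} is always empty. A state in it would show that
$C$ reaches $D$.
\end{itemize}
Let $\Post^*(x)$ be the union of the sets $\Post_C(x)$ over the components that
do not belong to a factor of $E$. By the first fact, it depends only on
$x\bmod MSA$. By the third fact, \eqref{eq:pairs} is the conjunction of one
condition for each $D$. The condition is
$\Post_D(x)\cap P_1\cap\Pre_D(y)=\emptyset$ if $D$ belongs to a factor of $E$,
and $\Post^*(x)\cap P_1\cap\Pre_D(y)=\emptyset$ otherwise.

For $r\mid SBE$, let $\Gamma_r$ collect the conditions of the components that
belong to $r$. Let $\Gamma_1$ collect the others. For those, either $d_D\mid M$,
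or $\Pre_D$ is constant by the second fact. This proves (b). The three facts are
invariant under exchanging $(\Post,x,A)$ with $(\Pre,y,B)$, which proves (c).
\end{proof}

In particular, $\Gamma$ is periodic in $x$ and in $y$, with respective periods
\[
X=MSAE\qquad\text{and}\qquad Y=MSBE.
\]
We extend all predicates to negative arguments by periodicity. For an integer
$h\ge1$, define
\begin{align*}
H_h&=\{z\in\Z_Y\mid\Gamma(x,z-x)\text{ for some }0\le x<h\},\\
H'_h&=\{z\in\Z_X\mid\Gamma(z-y,y)\text{ for some }0\le y<h\}.
\end{align*}

We need two consequences of the symmetry, homogeneity and subadditivity of
$\omega(\cdot,\cdot,\cdot)$~\cite{LR83}. Adding the three permutations of
$(1,2,1)$ gives $\omega(1,1,1)\le3\beta/4$. Hence, for $1\le\kappa\le2$,
\[
\omega(1,\kappa,1)\le(2-\kappa)\,\omega(1,1,1)+(\kappa-1)\beta
\le(2+\kappa)\beta/4.
\]
Round $\kappa$ up to a sufficiently fine fixed grid. It follows that for every
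$\eta>0$ and all $N\le N'\le N^2$, the Boolean product of an $N\times N'$ matrix
and an $N'\times N$ matrix can be computed in time
\begin{equation}\label{eq:mm}
O\bigl((N^2N')^{\beta/4+\eta}\bigr).
\end{equation}

\begin{lemma}\label{lem:sums}
For every fixed $\eta>0$ and all $h\le\min(X,Y)$, the sets $H_h$ and $H'_h$ can
be computed in time
\begin{equation}\label{eq:cost}
M^2n^{O(1)}\Bigl((S\Lambda)^{\beta/4+\eta}
+\Lambda\,S^{3\beta/4-2+3\eta}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decomposition}(c), it suffices to treat $H_h$. We handle the
$M$ values of $z\bmod M$ separately, so fix one of them. Let $U$ be the set of
residues modulo $MSA$ of the integers $0\le x<h$. Then $|U|\le\min(Y,MSA)$.

Write $u=x\bmod MSA$. By Lemma~\ref{lem:decomposition}(b), $\Gamma(x,z-x)$ has
the form
\[
\gamma_u\;\land\;\bigwedge_{r\mid S}\gamma_{u,r}(z\bmod r)\;\land
\bigwedge_{r\mid BE}\gamma_{u,r}(x\bmod r,\,z\bmod r),
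\]
and each factor can be evaluated in polynomial time. For $r\mid S$ there is no
argument $x\bmod r$, because $u$ determines it.

{\bf The factors of $BE$.}
For $u\in U$ and $\xi\in\Z_{BE}$, let $w_u(\xi)$ be true if some $0\le x<h$ has
residue $u$ modulo $MSA$ and residue $\xi$ modulo $BE$. These tables are filled
in by running through all $x<h$. For $\zeta\in\Z_{BE}$, put
\[
V(u,\zeta)=\bigvee_{\xi\in\Z_{BE}}\Bigl(w_u(\xi)\land
\bigwedge_{r\mid BE}\gamma_{u,r}(\xi\bmod r,\,\zeta\bmod r)\Bigr).
\]
For fixed $u$ we compute all these values by Yates's algorithm. Identify
$\Z_{BE}$ with $\prod_{r\mid BE}\Z_r$, start from the table $w_u$, and treat the
primes one at a time. The step for $r$ replaces the coordinate $\xi_r$ by
$\zeta_r$. It takes the disjunction, over $\xi_r\in\Z_r$, of the old entry
conjoined with $\gamma_{u,r}(\xi_r,\zeta_r)$. Every table has $BE$ entries, and
an entry costs polynomial time. As $|U|\cdot BE\le M\Lambda$, the total time is
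$M\Lambda\,n^{O(1)}$.

{\bf The factors of $S$.}
For any factorization $S=S_1S_2$, we have $z\in H_h$ if and only if
\[
\bigvee_{u\in U}
\Bigl(\gamma_u\land V(u,z\bmod BE)\land
\bigwedge_{r\mid S_1}\gamma_{u,r}(z\bmod r)\Bigr)
\land\Bigl(\bigwedge_{r\mid S_2}\gamma_{u,r}(z\bmod r)\Bigr).
\]
The first bracket depends only on $u$ and $z\bmod S_1BE$, and the second only on
$u$ and $z\bmod S_2$. So all answers are given by one Boolean product of an
$S_1BE\times|U|$ matrix and a $|U|\times S_2$ matrix. Each entry of the two
matrices is computed in polynomial time. Put $Z=SBE=Y/M$.

Suppose first that $S\ge BE$, so that $S\ge\sqrt Z$. Multiplying the prime
factors of $S$ one at a time, we find $S_2$ with $\sqrt Z/n\le S_2\le\sqrt Z$.
Then $S_1BE\le n\sqrt Z$. Let $N=\lceil\sqrt Z\rceil$ and $N'=\min(Z,SA)$. We
have $N\le N'\le N^2$ and $|U|\le MN'$. After padding with zeros, the product
splits into at most $nM$ products of the shape in~\eqref{eq:mm}. Since
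$N^2N'\le4Z\cdot SA=4S\Lambda$, it takes time
$Mn^{O(1)}(S\Lambda)^{\beta/4+\eta}$.

Suppose now that $S<BE$, and take $S_2=S$. As $|U|\le MSA$, the product splits
into at most $MA\lceil BE/S\rceil\le2M\Lambda/S^2$ products of $S\times S$
matrices. By~\eqref{eq:mm} it takes time
$Mn^{O(1)}\Lambda S^{3\beta/4-2+3\eta}$.

Summing over the values of $z\bmod M$ gives~\eqref{eq:cost}. The time spent on
$V$ is covered by the second term, since $3\beta/4-2>0$.
\end{proof}

The sets $H_h$ and $H'_h$ consist of residues, whereas a witness is an integer,
and only splits into nonnegative parts count against it. Logarithmically many
values of $h$ suffice to account for this.

\begin{lemma}\label{lem:until}
For every fixed $\eps>0$, whether $t\models\varphi_1\untile\varphi_2$ can be
decided from $P_1$ and $P_2$ in time $O(g(n)^{c+\eps})$. If the structure is
separated or coprime, time $O(g(n)^{1+\eps})$ suffices.
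\end{lemma}

\begin{proof}
{\bf The algorithm.}
We accept if $t\in P_2$. Otherwise, by Lemma~\ref{lem:witness}, it suffices to
look for a witness $k<2\tau+M\Lambda$. For each such $k$ we test directly the at
most $2\tau$ pairs $(j,i)$ with $j+i=k$, $i\ge1$ and $\min(j,i)<\tau$. The
remaining pairs contain a gap if and only if $k-2\tau$ lies in
\[
H=\{x+y\mid x,y\in\nat\text{ and }\Gamma(x,y)\}.
\]
It remains to compute $H\cap[0,M\Lambda)$. By symmetry, assume that $X\le Y$.

We have $0\in H$ if and only if $\Gamma(0,0)$. For $1\le z<X$, let $h$ be the
power of two with $h\le z<2h$. If $x+y=z$, then $x<h$ or $y<h$. Conversely,
every nonnegative integer below $h$ is one part of a split of $z$ into
nonnegative parts. Hence
\[
z\in H\iff z\bmod Y\in H_h\ \text{ or }\ z\bmod X\in H'_h.
\]
For $z\ge X$, a split $z=x+y$ has $x<X$ or $x\ge X$. In the second case,
$\Gamma(x,y)$ is equivalent to $\Gamma(x-X,y)$. Hence
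\[
z\in H\iff z\bmod Y\in H_X\ \text{ or }\ z-X\in H.
\]
These rules determine $H\cap[0,M\Lambda)$ in one increasing pass. They require
$O(1+\log X)=n^{O(1)}$ calls to Lemma~\ref{lem:sums}, all with
$h\le X=\min(X,Y)$. The whole algorithm therefore runs within the
bound~\eqref{eq:cost}.

{\bf The running time.}
The factor $M^2n^{O(1)}$ is $g(n)^{o(1)}$. Define $a,b\ge0$ by
$\sum_{r\mid S}r=a^2n$ and $\sum_{r\mid\Lambda}r=b^2n$. Then $a^2+b^2\le1$
by~\eqref{eq:budget}. Since $S$ and $\Lambda$ are squarefree,
\eqref{eq:landau} gives, uniformly in $a$ and $b$,
\[
S\le g(a^2n)\le g(n)^{a+o(1)},\qquad\Lambda\le g(b^2n)\le g(n)^{b+o(1)}.
\]
Up to $O(\eta)+o(1)$, the exponents of $g(n)$ in the two terms
of~\eqref{eq:cost} are at most
\[
\frac\beta4(a+b)\le\frac{\beta}{2\sqrt2}=c
\qquad\text{and}\qquad
b+\Bigl(\frac{3\beta}4-2\Bigr)a\le\sqrt{1+\Bigl(\frac{3\beta}4-2\Bigr)^2},
\]
by the Cauchy--Schwarz inequality. The last quantity is at most $c$ if and only
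if $(\beta-4)(7\beta-20)\le0$, which holds because $3\le\beta\le4$. If the
structure is separated or coprime, then $a=0$ and both exponents are at
most~$1$. A sufficiently small $\eta$ gives the two claims.
\end{proof}

\begin{remark}
Only the numerical value of $c$ depends on the recent work on matrix
multiplication. The schoolbook method gives the exponent $\sqrt2$, and the
earlier bound $\beta\le3.250035$ of~\cite{ADV25} gives $c<1.15$. The exponent
$1$ for separated or coprime structures needs no fast matrix multiplication.
\end{remark}

\section{Conclusion}

Under the Satisfiability Hypothesis, model checking CTL+Sync takes time
$2^{n^{1/2+o(1)}}$, and the operator $\untile$ alone accounts for this cost. The
natural sharper statement is that time $g(n)^{1+o(1)}$ suffices for all
structures. We have proved it for separated structures and for coprime
structures, and it remains open in general. The obstacle is a structure in which
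almost every large prime is the period of both an earlier and a later
component. Even $\beta=3$ would bring our exponent down only to
$3/(2\sqrt2)\approx1.061$.

Raising the lower bound seems to require a different kind of assumption. By
Lemma~\ref{lem:witness}, both answers to the model-checking problem can be
certified in nondeterministic time $L\cdot(n+|\varphi|)^{O(1)}$. For each
occurrence of $\untile$ and each state, one guesses either a witness or a gap
for every candidate. By the argument of~\cite{CGI16}, a deterministic
fine-grained reduction from CNF satisfiability that excludes an exponent larger
than $1$ would yield nondeterministic refutations exponentially faster than
exhaustive search.

\end{document}
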